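\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\Box$\medskip}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title{Counterexamples to the integral form of Jannsen's injectivity question over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

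\begin{abstract}
For every global field $k$ and every prime $\ell$ invertible in $k$, we construct a smooth projective variety $X$ over $k$ for which the cycle map $\CH^2(X)\to H^4(X,\Z_\ell(2))$ to continuous \'etale cohomology is not injective on $\ell$-torsion. For $\ell=2$ the variety is a surface. After a finite extension of $k$ one can take, for every $\ell$, a product of two curves of genus one.
\end{abstract}

\section{Introduction}

Let $k$ be a finitely generated field, $\ell$ a prime invertible in $k$ and $X$ a smooth projective variety over $k$. Jannsen \cite{J1} defined a cycle map
\begin{equation}\label{cl}
\cl:\CH^i(X)\otimes\Z_\ell\longrightarrow H^{2i}(X,\Z_\ell(i))
\end{equation}
to continuous \'etale cohomology, and asked \cite{J2} whether it becomes injective after tensoring with $\Q$. The integral form of the question asks whether (\ref{cl}) is also injective on torsion. For $i=2$ this holds if $k$ is finite \cite{CSS}, and also if $k$ is a number field and $H^1(X,\cO_X)=H^2(X,\cO_X)=0$ \cite{Sa}.

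Following a suggestion of Schreieder, Scavia and Suzuki \cite{SS} showed that the integral question has a negative answer in general. Alexandrou and Schreieder \cite{AS} then gave counterexamples with zero-cycles on threefolds. Colliot-Th\'el\`ene and Scavia \cite{CS} gave counterexamples for $\ell=2$ on geometrically rational surfaces over $k_0(t)$, with $k_0$ a totally imaginary number field. In codimension $2$, and for zero-cycles, the counterexamples known to us need a ground field which is transcendental over a global field, and those on surfaces concern only $\ell=2$. To our knowledge the case of global fields has remained open.

We settle it in this note. In section \ref{sec:all} we show that {\em over every infinite finitely generated field, and for every $\ell$ invertible in it, the kernel of {\rm(\ref{cl})} for $i=2$ can contain $(\Z/\ell)^r$ with $r$ arbitrarily large} (Theorem \ref{thm:all}). The varieties have dimension $\ell$ and have rational points. Thus injectivity on the torsion of $\CH^2$ holds for all $X$ over $k$ if and only if $k$ is finite, and it already fails for a surface over $\Q$.

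The obstruction group we use also appears in the counterexample of Spie{\ss} and Yamazaki \cite{SY} to Somekawa's conjecture. For a cyclic extension $L/K$ with norm one torus $T$, they show that the Milnor $K$-group of $(T,T)$ is governed by norms from $L$, while Galois cohomology has further relations. The discrepancy is detected by
\[
H^3(L/K)=\Ker\big(H^3(K,\mu_\ell^{\otimes2})\to H^3(L,\mu_\ell^{\otimes2})\big),
\]
which is non-zero when $K$ is a $2$-local field. A global field without real places has no cohomology in degree $3$, but the function field $K$ of a curve $C$ over it has $2$-local completions. We fibre $X$ over $C$, with generic fibre a compactified torsor under $T$. A class in $H^3(L/K)$ which is unramified on $C$ then yields a torsion cycle on $X$. Rational equivalences only produce norms, and therefore do not kill this cycle. Its cohomology class, on the other hand, comes from a torsion element of $H^4(C,\Z_\ell(2))$, and this group has no torsion when $\cd_\ell k\le2$.

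In section \ref{sec:surf} we apply the same idea to symbols modulo $\ell^2$ and obtain {\em surfaces for every $\ell$}. They are products of two curves of genus one over a finite extension of any given global field (Theorem \ref{thm:surf}).

For $\ell=2$, the detection of zero-cycles on conic bundles by reduced norms goes back to Bloch \cite{Bl}. It was used by Parimala and Suresh \cite{PS} to show that the cycle map over a $p$-adic field need not be injective, and by Suresh \cite{Su} in his work on a conjecture of Bloch. The non-vanishing argument of section \ref{sec:all} is a version of theirs. Multiplying a torsion divisor class by a second cycle is also a device of \cite{SS} and \cite{AS}. Over local fields see further \cite{EW}, and \cite{X} for a recent counterexample with finite coefficients.

\section{Counterexample over every global field}\label{sec:all}

\paragraph{Notation} Curves are smooth, projective and geometrically connected. Cohomology with $\Z_\ell$-coefficients is continuous \'etale cohomology. We write $\delta$ for the Bockstein maps
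\[
H^i(-,\mu_\ell^{\otimes j})\longrightarrow H^{i+1}(-,\Z_\ell(j)).
\]
For a divisor $D$ on a smooth variety $X$ we write $c(D)\in H^2(X,\mu_\ell)$ for its class. Such classes form the kernel of $H^2(X,\mu_\ell)\to\Br(X)$. The Kummer class of a non-zero element $f$ of a field is denoted by $(f)$. If $f$ is a function on a curve $C$ with $\dv f=\ell P$, then $(f)$ lies in $H^1(C,\mu_\ell)$ and $\cl(P)=\pm\delta(f)$.

\paragraph{Continuous cohomology of curves}

\begin{lemma}\label{lem:free}
Let $C$ be a curve over a field $k$ with $\cd_\ell k\le2$. Then $H^4(C,\Z_\ell(2))$ is torsion-free, and $H^i(C,\Z_\ell(j))=0$ for $i\ge5$.
\end{lemma}

\begin{proof}
Let $M$ be a free $\Z_\ell$-module of finite rank with a continuous Galois action. The maps $H^2(k,M/\ell^{n+1})\to H^2(k,M/\ell^n)$ are surjective, so this system has no $\varprojlim^1$. Hence $H^i(k,M)=0$ for $i\ge3$. The Hochschild--Serre spectral sequence \cite[\S3]{J1} now gives the second assertion, together with an isomorphism
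\[
H^4(C,\Z_\ell(2))\cong H^2(k,\Z_\ell(1)).
\]
As $\varprojlim^1k^*/\ell^n=0$, the right-hand side is the $\ell$-adic Tate module of $\Br(k)$. This is torsion-free.
\end{proof}

\paragraph{Torsion cycles on fibrations} Let $C$ be a curve over a field $k$, with function field $K$, and let $p:X\to C$ be a smooth projective morphism. Suppose we are given $D\in\Pic(X)$ and $\alpha\in H^2(C,\mu_\ell)$ with
\begin{equation}\label{D}
c(D)=p^*\alpha .
\end{equation}
For $f\in K^*$ with $\dv f=\ell P$ we put
\[
z(f)=p^*P\cdot D\ \in\CH^2(X).
\]
This cycle is additive in $f$ and is killed by $\ell$.

\begin{lemma}\label{lem:zero}
Assume that $\alpha$ is the corestriction of a class $\alpha'\in H^2(C_{k'},\mu_\ell)$, where $k'/k$ is finite separable and $\cd_\ell k'\le2$. Then $\cl(z(f))=0$.
\end{lemma}

\begin{proof}
Since $c(D)$ is the reduction of the integral class $\cl(D)$, we have
\[
\pm\cl(z(f))=\delta(p^*(f))\cup\cl(D)=\delta\big(p^*(f)\cup c(D)\big)=p^*\delta\big((f)\cup\alpha\big).
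\]
By the projection formula, $\delta((f)\cup\alpha)$ is the corestriction of $\delta((f)\cup\alpha')$. The latter is a torsion element of $H^4(C_{k'},\Z_\ell(2))$, so it vanishes by Lemma \ref{lem:free}.
\end{proof}

To show that $z(f)\ne0$ we use the exact localization sequence
\begin{equation}\label{loc}
H^1(X_K,\cK_2)\stackrel{(\partial_s)}{\longrightarrow}\bigoplus_{s\in|C|}\Pic(X_s)\longrightarrow\CH^2(X),
\end{equation}
where $|C|$ is the set of closed points. Write $P=\sum n_s\,s$. If $z(f)=0$, there is an element $\Xi\in H^1(X_K,\cK_2)$ such that
\begin{equation}\label{Xi}
\partial_s\Xi=n_s\,D|_{X_s}\qquad\text{for all }s\in|C|.
\end{equation}

\paragraph{A $2$-local field} Let $k$ be a global field and $v\nmid\ell$ a finite place with residue field $\kappa$. Let $\pi\in k$ be a uniformizer at $v$. We denote by $\widehat K$ the completion of $k_v(x)$ for the Gauss valuation. Its residue field is $\kappa(x)$.

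\begin{lemma}\label{lem:local}
Let $\chi\in H^1(k_v,\Z/\ell)$ be unramified and non-zero. Let $f$ be a unit of $\widehat K$ whose reduction has order prime to $\ell$ at some rational point of $\mathbb P^1_\kappa$. Then, for all $e\in k_v^*$,
\[
\chi\cup(\pi)\cup(ef)\ne0\quad\text{in }H^3(\widehat K,\mu_\ell^{\otimes2}).
\]
\end{lemma}

\begin{proof}
We may take $e=1$, because $\cd_\ell k_v=2$. Take the residue for the Gauss valuation and then the residue at the given rational point. The result is a multiple of $\chi$ by an integer prime to $\ell$, viewed in $H^1(\kappa,\Z/\ell)$.
\end{proof}

\paragraph{Torsors under the norm one torus} Let $C$ be a curve over a field $k$, with function field $K$. Let $\chi\in H^1(k,\Z/\ell)$ be non-zero, let $L/K$ be the cyclic extension which it defines, and let $g\in K^*$ have divisor divisible by $\ell$. Put
\[
\alpha=\chi\cup(g)\in H^2(C,\mu_\ell).
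\]
The cyclic $K$-algebra $A=(\chi,g)$ is unramified on $C$. So a maximal order in $A$ is an Azumaya algebra of degree $\ell$ on $C$. Let $p:X\to C$ be its Severi--Brauer scheme. The generic fibre $X_K$ is birational to the torsor $N_{L/K}(w)=g$.

The class $p^*\alpha$ vanishes in $\Br(k(X))$, hence in $\Br(X)$. We can therefore fix $D\in\Pic(X)$ satisfying (\ref{D}).

Over a separable closure $K_s$ we have $H^1(X_{K_s},\cK_2)=K_s^*\otimes h$, where $h$ is the hyperplane class. We shall use the following result of Merkurjev and Suslin \cite[\S8]{MS}: {\em if $A$ is a division algebra of prime degree, then the image of $H^1(X_K,\cK_2)$ in $K_s^*$ consists of reduced norms of $A$.}

\begin{proposition}\label{prop:nonzero}
Let $f\in K^*$ with $\dv f=\ell P$. Assume that
\begin{equation}\label{H3}
\alpha\cup(ef)\ne0\quad\text{in }H^3(L/K)\qquad\text{for all }e\in k^*.
\end{equation}
Then $z(f)\ne0$.
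\end{proposition}

\begin{proof}
By (\ref{H3}), $A$ is a division algebra. So $\Pic(X_K)$ is generated by the class $\ell h$. The map $H^2(K,\mu_\ell)\to H^2(X_K,\mu_\ell)$ is injective, since projective space has no $H^1$. Thus (\ref{D}) shows that $D|_{X_K}$ is not divisible by $\ell$. In other words, $D$ has degree $m\ell$ on the geometric fibres, with $m$ prime to $\ell$.

Suppose that $z(f)=0$. Choose $\Xi$ as in (\ref{Xi}), and let $\phi\in K^*$ be its image in $K_s^*$. The divisor $\partial_s\Xi$ has degree $\mathrm{ord}_s(\phi)$ on the geometric fibre over $s$. Indeed, this can be checked \'etale locally on $C$, where $X$ is a product with projective space and $\Xi=\phi\otimes h$.

By (\ref{Xi}) we obtain $\dv\phi=m\ell P$, so $\phi=ef^m$ with $e\in k^*$. Now $\phi$ is a reduced norm, hence a product of norms from splitting fields of $A$. The projection formula gives $\alpha\cup(ef^m)=0$. As $m$ is invertible modulo $\ell$, this contradicts (\ref{H3}).
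\end{proof}

\paragraph{The counterexample}

\begin{theorem}\label{thm:all}
Let $k_1$ be an infinite finitely generated field, $\ell$ a prime invertible in $k_1$ and $r\ge1$. There is a smooth projective geometrically connected variety $X$ of dimension $\ell$ over $k_1$, with a rational point, such that the kernel of
\[
\cl:\CH^2(X)[\ell]\longrightarrow H^4(X,\Z_\ell(2))
\]
contains $(\Z/\ell)^r$.
\end{theorem}

\begin{proof}
{\em Choice of a place.} Write $k_1=k(V)$, where $k$ is a global field and $V$ is a smooth connected $k$-scheme. Infinitely many places $v$ split completely in the residue field of a separable closed point of $V$, and for these $V(k_v)\ne\emptyset$. Choose such a finite place $v\nmid\ell$ with $|\kappa|>r$. By Baire's theorem, some point of $V(k_v)$ lies on no proper closed $k$-subvariety. This gives inclusions
\[
k\subset k_1\subset k_v.
\]
It is therefore enough to construct $X$ and $r$ cycles over $k$ which are killed by $\ell$, have trivial class, and are linearly independent over $k_v$.

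{\em Choice of $\chi$.} We want $\chi\in H^1(k,\Z/\ell)$ to be unramified and non-zero at $v$, and to be a corestriction from a field $k'$ with $\cd_\ell k'\le2$. If $\ell$ is odd or $k$ has no real place, take $k'=k$ and use the Grunwald--Wang theorem. Otherwise take $k'=k(\sqrt{-1})$ and $\chi=(a)$, where $a$ is a sum of two squares in $k$ and a non-square unit at $v$. This is possible because every element of $\kappa$ is a sum of two squares.

{\em The variety.} Choose $a_1,\dots,a_r\in k$, integral at $v$, with distinct non-zero residues. Let $C$ be the curve
\[
y^\ell=\frac{x(x-\pi^2)}{(x-\pi)(x-\pi^3)}\prod_{i=1}^r\frac{x-a_i}{x-a_i-\pi}.
\]
The map $x:C\to\mathbb P^1$ is totally ramified over every zero and pole of the right-hand side. So the functions
\[
g=\pi\,\frac{x-\pi}{x-\pi^2},\qquad f_i=\frac{x-a_i}{x}\quad(1\le i\le r)
\]
have divisors divisible by $\ell$. Let $\alpha$, $X$ and $D$ be attached to $\chi$ and $g$ as above. At the rational point of $C$ over $x=0$ the function $g$ takes the value $1$. The fibre of $X$ over this point is therefore a projective space, and $X(k)\ne\emptyset$.

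{\em The cycles.} As $\chi$ is a corestriction from $k'$, so is $\alpha$. Hence $\cl(z(f_i))=0$ by Lemma \ref{lem:zero}.

In $\widehat K$, both $g/\pi$ and the right-hand side of the equation of $C$ are units with reduction $1$. By Hensel's lemma they are $\ell$-th powers. Thus $k_v(C)$ embeds in $\widehat K$, and there $\alpha$ becomes $\chi\cup(\pi)$.

Let $f=\prod f_i^{m_i}$, with some $m_j$ prime to $\ell$. The reduction of $f$ has order $m_j$ at the residue of $a_j$. By Lemma \ref{lem:local}, condition (\ref{H3}) holds over $k_v$. Proposition \ref{prop:nonzero} shows that $z(f)=\sum m_iz(f_i)$ is non-zero over $k_v$.
\end{proof}

\begin{remarks}\rm
(a) Here is a small example over $\Q$, without a rational point. Let $C$ be the curve $y^2=x(x-1)(x-3)(x-4)$, let $Y$ be the conic $U^2-2V^2=3W^2$, and let $D$ be a point of degree $2$ on $Y$. Then
\[
\big([(1,0)]-[(0,0)]\big)\times D\ \in\CH_0(C\times Y)
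\]
has order $2$ and has trivial class in $H^4(C\times Y,\Z_2(2))$. The proof above applies with $v=3$, $\chi=(2)$, $g=3$ and $f=(x-1)/x$.

(b) For $\ell=2$ the cycles of Theorem \ref{thm:all} are zero-cycles. For odd $\ell$ the same varieties also carry zero-cycles in the kernel of (\ref{cl}). To see this, let $Z\subset X$ be the closure of a point of degree $\ell$ of $X_K$, and put
\[
z_0=p^*P\cdot Z\in\CH_0(X)[\ell],
\]
where $\dv f=\ell P$ and $f$ is as in the proof.

If $z_0=0$ over $k_v$, push a rational equivalence forward to $C_{k_v}$. We find that $\ell P$ is the divisor of a product of norms from closed points of the generic fibre. These points split $A$, which contradicts (\ref{H3}).

Next consider the Leray spectral sequence of $p$ over $k$, where $\cd_\ell k=2$. By Lemma \ref{lem:free}, the kernel of
\[
p_*:H^{2\ell}(X,\Z_\ell(\ell))\longrightarrow H^2(C,\Z_\ell(1))
\]
is the cokernel of $d_3:H^1(C,\Z_\ell(1))\to H^4(C,\Z_\ell(2))$. This differential is killed by $\ell$, because $p_*(p^*\gamma\cup\cl(Z))=\ell\gamma$ for all $\gamma$. Its target is torsion-free, so it vanishes. Hence $\Ker p_*$ is torsion-free. Since $p_*z_0=\ell P=0$, we get $\cl(z_0)=0$.
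\end{remarks}

\section{Counterexample among products of curves of genus one}\label{sec:surf}

Let $k$ be a global field and $\ell$ any prime invertible in $k$. Choose a finite place $v\nmid\ell$ such that $k_v$ contains a primitive $\ell^2$-th root of unity $\zeta$. Over $k_v$ we use $\zeta$ and $\zeta^\ell$ to identify all Tate twists of $\Z/\ell^2$ and of $\Z/\ell$. A bar denotes reduction modulo $\ell$. On the Brauer group, reduction of classes in $H^2(-,\Z/\ell^2)$ corresponds to multiplication by $\ell$.

Let $\pi\in k$ be a uniformizer at $v$, and let $u\in k$ be a unit at $v$ which is not an $\ell$-th power in $k_v$. Then $\pi$ and $u$ form a basis of $k_v^*/\ell$. The character $\chi=(u)\in H^1(k_v,\Z/\ell)$ is unramified, and
\[
\chi\cup\chi=\chi\cup(-1)=0.
\]

\paragraph{Tate curves} Let $E=\G_m/q^{\Z}$ be a Tate curve over $k_v$ \cite[Ch.~V]{Si}. The isogeny $\G_m/q^{\ell\Z}\to E$ defines a class $\nu\in H^1(E,\Z/\ell)$. If $q=q_1^n$ with $q_1\in k_v^*$ and $n\in\{\ell,\ell^2\}$, the isogeny
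\[
\G_m/q_1^{\Z}\longrightarrow E,\qquad t\longmapsto t^n,
\]
defines a class $\tau\in H^1(E,\Z/n)$. At the point given by an element $t\neq0$ of a complete extension of $k_v$, these classes take the values
\begin{equation}\label{values}
\nu(t)=0,\qquad\tau(t)=(t).
\end{equation}
Over a separable closure, $\nu$ and $\bar\tau$ form a basis of $H^1(E,\Z/\ell)$.

We shall use local duality in the following form (\cite{Li}, \cite{Mi}). Let $\gamma\in\Br(E)$ have $\ell$-power order and vanish at the origin. Then evaluation of $\gamma$ is a homomorphism $E(k_v)\to\Br(k_v)$, and this homomorphism is zero only if $\gamma=0$.

\begin{lemma}\label{lem:E}
Let $E=\G_m/q^{\Z}$, where $q=q_1^\ell$ and $q_1\in u\,k_v^{*\ell}$. Let $\tau\in H^1(E,\Z/\ell)$ be the class above and put $K=k_v(E)$.

{\rm(a)} If $\beta\in H^2(K,\Z/\ell^2)$ is unramified on $E$, then $\chi\cup\bar\beta=0$ in $H^3(K,\Z/\ell)$.

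{\rm(b)} $\chi\cup(\pi)\cup\tau\ne0$ in $H^3(K,\Z/\ell)$.
\end{lemma}

\begin{proof}
(a) Regard $\beta$ as an element of $\Br(E)$. Since $\cd_\ell k_v=2$, we may subtract a constant class and assume that $\beta$ vanishes at the origin.

Then $\bar\beta=\ell\beta$ defines a character of $k_v^*/\ell$. This character kills $q_1$, because $q_1$ is an $\ell$-torsion point of $E$. So it kills $u$, and it is a multiple of the valuation modulo $\ell$. By (\ref{values}), the class $\chi\cup\tau$ defines a non-zero multiple of the same character. Duality shows that $\bar\beta$ is a multiple of $\chi\cup\tau$. The assertion follows from $\chi\cup\chi=0$.

(b) The element $x\in\widehat K^*$ gives a point of $E(\widehat K)$ which is not defined over $k_v$. As $k_v$ is algebraically closed in $\widehat K$, we get an embedding $K\subset\widehat K$. By (\ref{values}) it sends $\tau$ to $(x)$. Now apply Lemma \ref{lem:local}.
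\end{proof}

\paragraph{The twisted curve} Let $E'=\G_m/q'^{\,\Z}$, where $q'$ is an $\ell^2$-th power in $k_v$. Denote its two classes by
\[
\nu'\in H^1(E',\Z/\ell),\qquad\tau'\in H^1(E',\Z/\ell^2).
\]
Let $\rho:Y\to E'$ be the cyclic \'etale cover with class $\nu'-\chi$. It is a curve of genus one, and $\rho^*\nu'=\chi$. Put $\psi=\rho^*\tau'$.

By (\ref{values}) and duality, both $\nu'\cup(\pi)$ and $\nu'\cup\bar\tau'$ vanish in $\Br(E')$. In particular there is a divisor $D'$ on $E'$ with
\begin{equation}\label{Dprime}
c(D')=\nu'\cup(\pi).
\end{equation}
Choose any such divisor and put $D=\rho^*D'$. We evaluate classes in $H^1$ on divisors by restricting to closed points and taking corestrictions. The result depends only on the linear equivalence class.

\begin{lemma}\label{lem:Y}
{\rm(a)} $c(D)=\chi\cup(\pi)$ in $H^2(Y,\Z/\ell)$.

{\rm(b)} $\chi\cup\bar\psi=0$ in $\Br(Y)$.

{\rm(c)} $\psi(D)=m\ell\,(\pi)$ in $H^1(k_v,\Z/\ell^2)$, for an integer $m$ prime to $\ell$.
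\end{lemma}

\begin{proof}
For (a) and (b), pull back (\ref{Dprime}) and the relation $\nu'\cup\bar\tau'=0$ along $\rho$.

For (c), let $\tr:H^{i+2}(E',\Z/\ell)\to H^i(k_v,\Z/\ell)$ be the trace map. Then
\[
\bar\tau'(D')=\tr\big(c(D')\cup\bar\tau'\big)=\pm\tr(\nu'\cup\bar\tau')\cdot(\pi).
\]
The element $\tr(\nu'\cup\bar\tau')\in\Z/\ell$ is the geometric cup product of the two vectors of a basis, so it is non-zero. Finally,
\[
\psi(D)=\tau'(\rho_*\rho^*D')=\ell\,\tau'(D'),
\]
and the right-hand side depends only on $\bar\tau'(D')$.
\end{proof}

\paragraph{The counterexample} Let $E$ and $\tau$ be as in Lemma \ref{lem:E}. Write $\tau=(f)$ with $f\in K^*$, and let $\dv f=\ell P$, where $P=\sum n_s\,s$.

\begin{proposition}\label{prop:surf}
The zero-cycle $P\times D$ is non-zero in $\CH_0(E\times Y)$.
\end{proposition}

\begin{proof}
Suppose that it is zero, and choose $\Xi\in H^1(Y_K,\cK_2)$ as in (\ref{Xi}). Represent $\Xi$ by finitely many closed points $y_i$ of $Y_K$ and elements $g_i\in K(y_i)^*$. Put
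\[
\beta=\sum_i\cor_{K(y_i)/K}\big((g_i)\cup\psi(y_i)\big)\ \in H^2(K,\Z/\ell^2).
\]
The class $\psi$ is unramified on $E\times Y$, and residues commute with corestriction \cite{Ro}. So, by (\ref{Xi}) and Lemma \ref{lem:Y}(c), the residue of $\beta$ at $s\in|E|$ is
\[
\psi(\partial_s\Xi)=n_s\,m\ell\,(\pi).
\]
This is also the residue of $m\,(f)\cup(\pi)$. Hence
\[
\beta_0=\beta-m\,(f)\cup(\pi)
\]
is unramified on $E$, and Lemma \ref{lem:E}(a) gives $\chi\cup\bar\beta_0=0$.

By Lemma \ref{lem:Y}(b), we have $\chi\cup\bar\psi(y_i)=0$ for every $i$. The projection formula therefore gives $\chi\cup\bar\beta=0$. Subtracting the two relations, we find $\chi\cup\tau\cup(\pi)=0$. This contradicts Lemma \ref{lem:E}(b).
\end{proof}

\begin{theorem}\label{thm:surf}
Let $k$ be a global field and $\ell$ a prime invertible in $k$. There are a finite separable extension $k'/k$, an elliptic curve $E$ and a curve $Y$ of genus one over $k'$, such that
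\[
\cl:\CH_0(E\times Y)[\ell]\longrightarrow H^4(E\times Y,\Z_\ell(2))
\]
is not injective.
\end{theorem}

\begin{proof}
Let $k^h$ be the separable closure of $k$ in $k_v$. It has the same absolute Galois group as $k_v$. So \'etale cohomology of varieties, with the finite coefficients used here, is unchanged by the extension $k_v/k^h$.

The conditions on $q$ and $q'$ define non-empty open sets, and $q\mapsto j(q)$ is a homeomorphism from $\{0<|q|<1\}$ onto $\{|j|>1\}$. We may therefore choose $q$ and $q'$ so that both $j$-invariants lie in $k$. Then $E$ and $E'$ are quadratic twists of curves defined over $k$, so they descend to $k^h$. The classes $\tau$ and $\nu'$ descend as well, and hence so do $f$, $P$ and $Y$.

The set $E'(k^h)$ is dense in $E'(k_v)$, and $\ell E'(k_v)$ is open. Thus $D'$ in (\ref{Dprime}) can be chosen over $k^h$, and the identity of Lemma \ref{lem:Y}(a) then holds over $k^h$.

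All these data, together with this identity, descend to a finite extension $k'\subset k^h$ of $k$ containing $\zeta$. Such a field has no real place, so $\cd_\ell k'=2$. Apply Lemma \ref{lem:zero} to the projection $E\times Y\to E$ and the constant class $\alpha=\chi\cup(\pi)$. It shows that the $\ell$-torsion cycle $P\times D$ has trivial class. By Proposition \ref{prop:surf}, this cycle is non-zero even over $k_v$.
\end{proof}

\begin{remarks}\rm
(a) All cycles constructed here are torsion. They say nothing about Jannsen's question with rational coefficients.

(b) For odd $\ell$ our surfaces require a finite extension of the given global field. All our varieties have $H^1(X,\cO_X)\ne0$, and the method does not decide the case of surfaces over number fields with $H^1(X,\cO_X)=0$ and $H^2(X,\cO_X)\ne0$.
\end{remarks}

\end{document}
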